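# SPIKE SOLUTIONS OF QUASILINEAR ELLIPTIC EQUATIONS UNDER THE BERESTYCKI–LIONS CONDITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a parabolic flow in place of penalization, we construct exponentially decaying spikes for singularly perturbed quasilinear equations whose coefficient matrix depends on the unknown. The only structural assumptions are ellipticity and the Berestycki–Lions conditions. Spikes exist at every well of the ground energy function. Where the matrix does not depend on the space variable, they also exist at homologically nontrivial critical sets of the potential. We show that this last restriction cannot be dropped, and that a least energy spike may have several local maxima, even for a pure power nonlinearity.

## 1. Introduction and the main results

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth domain, bounded or not, and let $A=(a_{ij}(x,s))$ be a symmetric matrix. For small $\varepsilon>0$ we study

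$$
(P_\varepsilon)\qquad\begin{cases}-\varepsilon^2\operatorname{div}(A(x,u)Du)+\frac{\varepsilon^2}{2}D_sA(x,u)Du\cdot Du+V(x)u=f(u)&\text{in }\Omega,\\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\end{cases}
$$

For $A=\mathrm{Id}$ the subject goes back to [FW], and spikes at arbitrary wells of $V$ were found in [DF]. Byeon and Jeanjean [BJ] obtained them under the almost necessary conditions of Berestycki and Lions [BL]. Saddle points and maxima of $V$ were treated in [DPR] and, for Berestycki–Lions nonlinearities of class $C^1$, by Byeon and Tanaka [BT]. If $A=a(s)\mathrm{Id}$, a change of unknown makes the problem semilinear (see [G, CWZ]).

No such reduction exists for a general matrix. Let $F(s)=\int_0^sf$. Squassina [S, Theorem 1.1] found spikes for bounded, uniformly elliptic $A$ and subcritical $f\in C^1$, assuming that

$$0<\vartheta F(s)\le f(s)s\quad\text{for some }\vartheta>2,\tag{1}$$

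$$sD_sA\le\gamma A\quad\text{for some }0<\gamma<\vartheta-2,\tag{2}$$

$$D_sA\ge0\quad\text{for large }s,\tag{3}$$

and that, for a compact set $\Lambda\subset\Omega$ and a point $x_0\in\Lambda$,

$$V(x_0)=\min_\Lambda V<\min_{\partial\Lambda}V,\qquad A(x_0,s)\le A(x,s)\quad\text{for all }x\in\Lambda,\ s\ge0.\tag{4}$$

He asked whether the spikes decay exponentially and have a single maximum point [S, Problems 5.5 and 5.4]. Later constructions of multi-peak [GS] and nodal [LLW] solutions also take place in wells of $V$ and keep conditions of the type (1)–(3). For the autonomous limiting equation, (1) and (2) were removed in [JS].

Here we dispense with all of (1)–(4), reach saddle points and maxima, and prove the exponential decay.

We assume that $V\in C(\Omega)$ and $V\ge\alpha>0$. We assume that $A$ and $D_sA$ are continuous on $\Omega\times[0,\infty)$ and bounded on $\Omega\times[0,M]$ for each $M$. Finally, $f$ is continuous on $[0,\infty)$ and, with $2^*=2N/(N-2)$,

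$$A(x,s)\ge\phi'(s)^2\,\mathrm{Id},\qquad \lim_{s\to0^+}\frac{f(s)}s=0,\qquad\limsup_{s\to\infty}\frac{f(s)}{\phi'(s)\phi(s)^{2^*-1}}\le0,\tag{5}$$

for some $\phi\in C^1[0,\infty)$ with $\phi(0)=0$ and $\sqrt\nu:=\inf\phi'>0$. The basic case is $\phi(s)=\sqrt\nu\,s$. Other choices let $f$ grow faster when $A$ is unbounded.

Let $X=\{u\in H^1(\mathbb R^N)\cap L^\infty:u\ge0\}$ and $G(z,s)=F(s)-V(z)s^2/2$. For $z\in\Omega$ set

$$T_z(u)=\frac12\int A(z,u)Du\cdot Du,\qquad P_z(u)=\int G(z,u),\qquad I_z=T_z-P_z .$$

The limiting equation at $z$ is

$$-\operatorname{div}(A(z,U)DU)+\tfrac12D_sA(z,U)DU\cdot DU+V(z)U=f(U)\quad\text{in }\mathbb R^N.\tag{6}$$

Following [WZ], the *ground energy* $\Sigma(z)$ is the infimum of $I_z$ over the solutions $U\in X\setminus\{0\}$ of (6). A solution attaining it is a *ground state at $z$*. We shall see that $\Sigma:\Omega\to(0,\infty]$ is continuous. It is finite exactly where the remaining Berestycki–Lions condition holds, namely $G(z,s)>0$ for some $s$.

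We consider compact sets $K\subset\Omega$ of two kinds. In both cases $\Sigma$ has a constant finite value $c$ on $K$.

**(A)** For some open $\Lambda_0\Subset\Omega$ we have $c=\inf_{\Lambda_0}\Sigma<\inf_{\partial\Lambda_0}\Sigma$, and $K=\Lambda_0\cap\{\Sigma=c\}$.

**(B)** On an open neighbourhood $\Lambda_0\Subset\Omega$ of $K$, the matrix $A$ does not depend on $x$ and $V$ is $C^1$. On $K$ we have $V=\mu$, $DV=0$ and $\Sigma<\infty$. The set $K$ has arbitrarily small open neighbourhoods $\Lambda$ with $DV\ne0$ on $\partial\Lambda$. For every open $\Lambda'$ with $K\subset\Lambda'\subset\Lambda_0$, inclusion induces a nonzero map in singular homology

$$H_*(\Lambda',\Lambda'\cap\{V<\mu\})\to H_*(\Lambda_0,\Lambda_0\cap\{V<\mu\}).\tag{7}$$

Let $H_V(\Omega)$ be the space of $u\in H^1_0(\Omega)$ with $\|u\|_{H_V}^2=\int(|Du|^2+Vu^2)<\infty$. Functions are extended by zero outside their domain.

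**Theorem 1.1.** *Under the above assumptions, let $K$ satisfy (A) or (B). Then for every small $\varepsilon>0$ there are $u_\varepsilon\in H_V(\Omega)\cap C(\overline\Omega)$ and a global maximum point $x_\varepsilon$ of $u_\varepsilon$ such that:*

(a) *$u_\varepsilon$ is a weak solution of $(P_\varepsilon)$;*

(b) *every sequence $\varepsilon\to0$ has a subsequence along which $x_\varepsilon\to z\in K$ and $u_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ converges to a ground state at $z$, uniformly and in $H^1(\mathbb R^N)$;*

(c) *$u_\varepsilon(x)\le C\exp(-\beta|x-x_\varepsilon|/\varepsilon)$ in $\Omega$, with $C,\beta>0$ independent of $\varepsilon$;*

(d) *$\|u_\varepsilon\|_{H_V}^2\le C\varepsilon^{N-2}$.*

One would like to merge (A) and (B) into a statement about all topologically nontrivial critical points of $\Sigma$. One would also like to add, as in [DF], that the spike has only one local maximum. Both statements are false.

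**Theorem 1.2.** *Let $N\ge3$.*

(i) *There are smooth data, satisfying the above assumptions, for which $0$ is a nondegenerate maximum of $V$ and a strict local maximum of $\Sigma<\infty$, but no family satisfies (a) and (b) with $K=\{0\}$.*

(ii) *Let $f(s)=s^p$ with $1<p<2^*-1$. There is a smooth positive definite matrix $A(s)$, constant for large $s$, such that every ground state of (6) with $V(z)=1$ has a disconnected superlevel set. Hence, if $V=1$ on $K$, any continuous family satisfying (b) has at least two local maximum points for small $\varepsilon$.*

**Remark 1.3.** Under (1) and (4), Proposition 2.2 gives $\Sigma(x_0)<\infty$ and $\Sigma\ge\Sigma(x_0)$ on $\Lambda$, with strict inequality where $V>V(x_0)$. Thus (A) holds, and Theorem 1.1 contains [S, Theorem 1.1] and solves [S, Problem 5.5]. (The joint continuity of $D_sA$ is also used in [S], to pass to the limiting equation.)

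**Remark 1.4.** By excision, (7) is nonzero if $V<\mu$ on $\Lambda_0\setminus K$. It is also nonzero if $K=\{x_0\}$ is an isolated critical point with a nontrivial critical group, for instance a nondegenerate one. Indeed, let $\Lambda_1$ be an isolating ball. By excision and a short pseudo-gradient deformation, a nonzero class of the critical group is represented by a chain in $\Lambda'\cap\{V\le\mu\}$ with boundary in $\{V<\mu\}$. For small $\Lambda_0$, the second deformation lemma [C] maps $\Lambda_0$ continuously into $\Lambda_1\cap\{V\le\mu\}$ and fixes $\Lambda_0\cap\{V\le\mu\}$. So the class survives in (7). Note that $f$ is merely continuous also in case (B).

**Remark 1.5.** The example in (ii) satisfies (1) and (3), but we do not claim (2). So [S, Problem 5.4] is not settled under its original hypotheses. The radial symmetry stated in [JS] rests on reflections and needs an isotropic Lagrangian. Nonconvex level sets for semilinear Dirichlet problems were found in [HNS, Z].

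The dilation paths below come from [JT, BJ]. The idea that a slope of order $\varepsilon$ confines the spike is adapted from [BT, CT], and the use of a heat flow as a deformation is classical [C]. What the flow gives here is uniform Hölder continuity and a maximum principle. These replace nonsmooth critical point theory, penalization, and conditions (1)–(3).

The paper is organized as follows:

– Section 2 treats the limiting equation.

– Section 3 sets up the flow.

– Section 4 shows that its orbits stay concentrated.

– Sections 5 and 6 prove Theorems 1.1 and 1.2.

– Section 7 lists open problems.

– Section 8 states the classical results that we use.

## 2. The limiting equation

Put $\theta=(N-2)/N$. For $u\in X\setminus\{0\}$ let $E_z(u)=\sup_{\lambda>0}I_z(u(\cdot/\lambda))$. This is infinite if $P_z(u)\le0$, and otherwise

$$E_z(u)=\Big(\frac{2T_z(u)}N\Big)^{N/2}\Big(\frac{2P_z(u)}{N-2}\Big)^{-(N-2)/2}.\tag{8}$$

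A solution $U\in X\setminus\{0\}$ of (6) belongs to $C^1\cap W^{2,2}_{\rm loc}$ by Proposition 8.1. Multiplying (6) by a cut-off of $x\cdot DU$ gives the Pohozaev–Pucci–Serrin identity $P_z(U)=\theta T_z(U)$. Hence

$$T_z(U)=\tfrac N2I_z(U),\qquad P_z(U)=\tfrac{N-2}2I_z(U),\qquad E_z(U)=I_z(U).\tag{9}$$

**Lemma 2.1.** *For every $C_1$ there is $\eta>0$ with the following property. If $0\le w\in H^1(\mathbb R^N)$, $\|Dw\|_2\le C_1$, $k_0>0$ and*

$$\int|D(w-k)^+|^2\le\eta\int_{\{w>k\}}(w^{2^*}-k^{2^*})\quad\text{for all }k\ge k_0,$$

*then $w\le2k_0$.*

*Proof.* For $y=(w-k)^+$, the Sobolev and Hölder inequalities give

$$\|y\|_{2^*}^2\le C\eta\big(\|y\|_{2^*}^{2^*}+k^{2^*-1}\|y\|_{2^*}|\{w>k\}|^{1-1/2^*}\big).$$

For small $\eta$ the first term on the right is absorbed. The numbers $m_j=k_0^{2^*}|\{w>(2-2^{-j})k_0\}|$ then satisfy $m_0\le C$ and $m_{j+1}\le C\eta^{2^*}2^{2^*j}m_j^{2^*-1}$. Since $2^*-1>1$, they tend to zero if $\eta$ is small. $\square$

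**Proposition 2.2.** *We have $\Sigma(z)=\inf_{X\setminus\{0\}}E_z$. This is finite if and only if $G(z,s)>0$ for some $s$, and then ground states exist. The map $\Sigma:\Omega\to(0,\infty]$ is continuous. The ground states at the points of a compact subset of $\{\Sigma<\infty\}$ form, up to translations, a relatively compact subset of $L^2\cap L^\infty$.*

*Proof.* If $G(z,\cdot)\le0$, both sides are infinite by (9). Otherwise, for large $M$,

$$S_M=\inf\{T_z(u):u\in X,\ u\le M,\ P_z(u)=1\}$$

is finite, as one sees from functions that are constant on a large ball. By dilation, $T_z(u)\ge S_M(P_z(u)^+)^\theta$ whenever $u\le M$. For every $q>2$,

$$G(z,s)\le-\tfrac\alpha4s^2+C_{M,q}s^q\quad\text{on }[0,M].\tag{10}$$

Taking $q=2^*$ shows that $S_M>0$.

STEP I. Let $u_n\in X$ with $u_n\le M$, $P_z(u_n)\to1$ and $T_z(u_n)\to S_M$. We show that, up to translations, a subsequence converges in $L^2$ to a minimizer.

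By (10), $(u_n)$ is bounded in $H^1$ and does not tend to zero in $L^q$ for $2<q<2^*$. By Proposition 8.3 we may assume $u_n\rightharpoonup U\ne0$. Choose $R_n\to\infty$ with

$$\|u_n-U\|_{L^2(B_{R_n+1})}\to0,\qquad\|u_n\|_{H^1(B_{R_n+1}\setminus B_{R_n})}\to0.$$

Cutting off in this annulus gives an inner part $u_n^1$ and an outer part $u_n^2$. Along a subsequence, $T_z(u_n^i)\to t_i$ and $P_z(u_n^i)\to p_i$, where

$$t_1+t_2=S_M,\qquad p_1+p_2=1,\qquad t_i\ge S_M(p_i^+)^\theta,\qquad t_1>0.$$

Since $\theta<1$, this forces $t_2=p_2=0$. By (10), $u_n^2\to0$ in $L^2$, so $u_n\to U$ in $L^2$. Thus $P_z(U)=1$, and $U$ is a minimizer by lower semicontinuity.

STEP II. Let $U$ be any minimizer and suppose $S_M\le S_0$. Put $w=\phi(U)$, so that $\|Dw\|_2^2\le2S_0$. Given $\eta'>0$, condition (5) shows that for large $k$ the function $U_k=\min(U,\phi^{-1}(k))$ satisfies

$$P_z(U_k)\ge1-d,\qquad d=\eta'\int_{\{w>k\}}(w^{2^*}-k^{2^*}).$$

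Hence $T_z(U_k)\ge S_M(1-d)$, and so $\int|D(w-k)^+|^2\le2S_0d$. Lemma 2.1 bounds $U$ in terms of $S_0$, independently of $M$ and $z$. Therefore $S_M$ is constant for large $M$, and by (8) the corresponding $U$ minimizes $E_z$ on $X\setminus\{0\}$.

Extend $f$ by zero to $s<0$, and extend $A(z,\cdot)$ as a positive definite $C^1$ matrix. Taking positive parts does not increase (8). So (8) is stationary at $U$ in all directions of $C_c^\infty$. After the dilation that makes $P_z=\theta T_z$, this says that $U$ solves (6). With (9) we get $\Sigma(z)=\min E_z$.

STEP III. As an infimum of upper semicontinuous functions, $\Sigma$ is upper semicontinuous. Let $z_n\to z$ with $\Sigma(z_n)$ bounded, and dilate ground states at $z_n$ to functions $u_n$ with $P_{z_n}(u_n)=1$. They are bounded in $L^\infty$ by Step II, and in $H^1$ by (10). Hence $P_z(u_n)\to1$ and $T_z(u_n)-T_{z_n}(u_n)\to0$. It follows that $\Sigma(z_n)\to\Sigma(z)$, so $\Sigma$ is continuous. Step I now applies to $(u_n)$, and the dilation factors converge by (9). Uniform Hölder continuity (Proposition 8.1) turns convergence in $L^2$ into uniform convergence. $\square$

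## 3. The parabolic scheme

Choose $M$ so that all ground states at points of $K$ are at most $M-2$. Let $0\le\chi\le1$ be continuous, with $\chi=1$ on $[0,M-1]$ and $\chi=0$ on $[M-\frac12,\infty)$. Replace $f$ by $\min(f,\chi f)$. This does not decrease $E_z$, and it leaves $E_z(u)$ unchanged if $u\le M-1$. So (A) or (B) still holds, with the same $K$, the same $c$ and the same ground states on $K$. We keep the notation $f,\Sigma,E_z$ for the modified problem.

Fix $z_0\in K$ and a ground state $U_0$ at $z_0$ with its maximum at the origin. In case (B), formula (8) shows that for $z\in\Lambda_0$

$$\Sigma(z)<c\iff E_z(U_0)<c\iff V(z)<\mu.\tag{11}$$

Exhaust $\Omega$ by smooth domains $\Omega_m\Subset\Omega$. Choose smooth $A_m,V_m,f_m$ such that $A_m,D_sA_m,V_m,f_m$ converge locally uniformly to $A,D_sA,V,f$. In case (B) we require that, on a fixed neighbourhood of $K$, $A_m$ be independent of $x$ and $V_m\to V$ in $C^1$. The index $m=\infty$ denotes $\Omega,A,V,f$. By mollifying $A$, $V$ and $f(s)/s$ we can arrange that, for some $\ell>0$ and all large $m\le\infty$,

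$$V_m\ge\alpha,\qquad f_m(M)\le0,\qquad A_m\ge\nu\,\mathrm{Id}\ \text{ and }\ |A_m|+|D_sA_m|\le C\quad\text{for }s\le M,$$

$$|f_m(s)|\le\tfrac\alpha2s\quad\text{and}\quad s|D_sA_m|\le\nu\quad\text{for }s\le5\ell.\tag{12}$$

Ground states have $P_z>0$, so their maximum exceeds $5\ell$. By Proposition 2.2 there is $R$ such that every ground state $U$ at a point of $K$, with a global maximum at $\xi$, satisfies

$$U\le\ell/2\quad\text{outside }B_{R/2}(\xi).\tag{13}$$

**Definition 3.1.** A continuous function $0\le u\le M$ is *centred* at $y$ if $u(y)\ge4\ell$ and $u\le\ell$ outside $B_R(y)$. It is *loosely centred* at $y$ if $u(y)\ge3\ell$ and $u\le2\ell$ outside $B_R(y)$. In that case its barycentre

$$b(u)=\int x\,((u-2\ell)^+)^2\Big/\int((u-2\ell)^+)^2$$

lies in $B_R(y)$.

On $\Omega_m/\varepsilon$ consider $J=T-P$, where

$$T(u)=\frac12\int A_m(\varepsilon x,u)Du\cdot Du,\qquad P(u)=\int\Big(F_m(u)-\frac12V_m(\varepsilon x)u^2\Big).$$

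Let $\mathcal E$ be its Euler operator. For $m<\infty$ we solve

$$u_t=-\mathcal Eu=\operatorname{div}(A_mDu)-\tfrac12D_sA_mDu\cdot Du-V_mu+f_m(u)\tag{14}$$

with zero boundary values.

Choose $\varphi_\varepsilon\in C_c^\infty(B_{\varepsilon^{-1/2}})$ with values in $[0,M]$, bounded in a fixed Hölder norm, and tending to $U_0$ in $H^1\cap L^\infty$. For $z$ near $K$ and $\lambda\in[\frac12,2]$ put

$$u_{z,\lambda}(x)=\varphi_\varepsilon\big((x-z/\varepsilon)/\lambda\big).$$

For small $\varepsilon$ this is centred at $z/\varepsilon$. As $\varepsilon+1/m\to0$ we have, uniformly in $z$ and $\lambda$,

$$T(u_{z,\lambda})\to\lambda^{N-2}T_z(U_0),\qquad P(u_{z,\lambda})\to\lambda^NP_z(U_0).\tag{15}$$

An *orbit* is a solution of (14) starting from some $u_{z,\lambda}$. By Proposition 8.2, orbits are global and classical, take values in $[0,M]$, and depend continuously on $(z,\lambda)$. They satisfy

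$$\frac d{dt}J(u(t))=-\|u_t\|_2^2.\tag{16}$$

Moreover, where $\varepsilon x$ stays in a compact subset of $\Omega$, *they are Hölder continuous in $x$, uniformly in $t$, $z$, $\lambda$, small $\varepsilon$ and large $m$.*

Finally, (12) gives $u_t<0$ at any interior spatial maximum with value in $(0,5\ell]$. Hence the following holds.

**(MP)** If $k\in\{\ell,2\ell\}$ and $u(t_0)\le k$ outside a ball, this bound persists as long as $u\le k$ on the boundary of the ball.

## 4. Energy estimates and concentration

In the next two lemmas $m=\infty$ is allowed. The functions belong to $H_0^1(\Omega_m/\varepsilon)$ and have $\int V_mu^2<\infty$. By approximation, bounded functions of this class are admissible test functions.

**Lemma 4.1.** *Let $u$ be loosely centred at $y$, with $J(u)\le c+1$. Set $e(r)=\int_{|x-y|>r}(|Du|^2+V_mu^2)$. Then $e(0)\le C$. If $\mathcal Eu=h\in L^2$, then*

$$e(r)\le Ce^{-2\beta r}+C\|h\|_2^2.\tag{17}$$

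*The constants $C,\beta>0$ do not depend on $u$, $\varepsilon$ or $m$.*

*Proof.* The first bound follows from $F_m(u)\le\frac14V_mu^2+C\chi_{B_R(y)}$. For $r\ge R$, test the equation with $\zeta u$, where $\zeta=\min((|x-y|-r)^+,1)$. By (12),

$$\int\zeta\Big(\frac\nu2|Du|^2+\frac12V_mu^2\Big)\le C\int u|Du||D\zeta|+\int\zeta|h|u .$$

Thus $e(r+1)\le C(e(r)-e(r+1))+C\|h\|_2^2$, and iteration gives (17). $\square$

**Lemma 4.2.** *Let $\varepsilon_n+1/m_n\to0$. Let $u_n$ be loosely centred at $y_n$, with $\varepsilon_ny_n\to z\in\Omega$, $J(u_n)\to c$ and $\|\mathcal Eu_n\|_2\to0$. Assume that $v_n=u_n(y_n+\cdot)$ is locally equicontinuous. Then a subsequence of $(v_n)$ converges, locally uniformly and in $H^1$, to a solution $U\ne0$ of (6) with $I_z(U)=c$.*

*Proof.* A subsequence converges locally uniformly and weakly in $H^1$ to some $U$ with $U(0)\ge3\ell$. Test the equation with $(v_n-U)\zeta$, where $0\le\zeta\in C_c^\infty$. The term containing $D_sA$ tends to zero by uniform convergence, and so do all other terms in which $v_n-U$ is not differentiated. Hence $\int\zeta A_{m_n}Dv_n\cdot D(v_n-U)\to0$. By ellipticity, $v_n\to U$ in $H^1_{\rm loc}$, so $U$ solves (6). Estimate (17) gives convergence in $H^1$ and convergence of the energy. $\square$

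**Lemma 4.3.** *There is $\eta_0>0$ with the following property. Let $\varepsilon,\ 1/m,\ d(\varepsilon y,K)\le\eta_0$. Let $u$ be an orbit with $u(t_0)$ centred at $y$ and $|J(u(t))-c|\le\eta_0$ on $[t_0,t_1]$, where $t_1\le t_0+1$. Then $u(t)$ is loosely centred at $y$ on $[t_0,t_1]$. If $t_1=t_0+1$, then $u(t_1)$ is centred at some point.*

*Proof.* By (16), $\|u(t)-u(t_0)\|_2^2\le2\eta_0$. By the Hölder estimate,

$$\sup_{t\in[t_0,t_1]}\ \sup_{\overline B_{2R}(y)}|u(t)-u(t_0)|\to0\quad\text{as }\eta_0\to0.\tag{18}$$

Together with (MP) for $k=2\ell$, this proves the first claim.

Suppose that the second claim fails along a sequence $\eta_0\to0$. Choose $t^*\in[t_0,t_1]$ with $\|u_t(t^*)\|_2^2\le2\eta_0$. By Lemma 4.2, a subsequence of $u(t^*,y+\cdot)$ converges to a solution $U$ of energy $c$ at a point of $K$. So $U$ is a ground state. Its maximum is attained at some $\xi\in B_R$.

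Put $y'=y+\xi$. By (13) and (18), eventually $u(t,y')\ge4\ell$ and $u(t)\le\ell$ on $\overline B_{2R}(y)\setminus B_R(y')$, for all $t\in[t_0,t_1]$. This set contains $\partial B_{2R}(y)$. By (MP), $u(t)\le\ell$ outside $B_{2R}(y)$ as well. Hence $u(t_1)$ is centred at $y'$, a contradiction. $\square$

The next lemma is the main tool of the construction.

**Lemma 4.4.** *The set $K$ has arbitrarily small open neighbourhoods $\Lambda\Subset\Lambda_0$ for which there is $\delta_0>0$ with the following property. Let $\varepsilon,\ 1/m,\ d(z,K)\le\delta_0$. If the orbit from $u_{z,\lambda}$ satisfies $|J(u(t))-c|\le\delta_0$ on $[0,t_1]$, then $u(t)$ is loosely centred and $\varepsilon b(u(t))\in\Lambda$ on $[0,t_1]$.*

*Proof.* Take a small $\Lambda$ within distance $\eta_0/2$ of $K$. In case (A) we have $\Sigma>c$ on $\partial\Lambda$. In case (B) we choose $\Lambda$ with $DV\ne0$ on $\partial\Lambda$.

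STEP I. There is $\kappa>0$ such that, at any time at which an orbit is loosely centred,

$$\varepsilon,\ \ 1/m,\ \ |J(u)-c|,\ \ d(\varepsilon b(u),\partial\Lambda)\le\kappa\quad\Longrightarrow\quad\|u_t\|_2\ge\kappa\varepsilon.\tag{19}$$

Otherwise there is a sequence with $\|u_t\|_2=o(\varepsilon)$ to which Lemma 4.2 applies. Its translates converge in $H^1$ to a solution $U\ne0$ of energy $c$ at some $\bar z\in\partial\Lambda$. In case (A) this is impossible.

In case (B), let $\zeta(x)=\zeta_0(\varepsilon x)$, where $\zeta_0$ is a cut-off with small support, equal to $1$ near $\bar z$. Let $L$ be the integrand of $J$. Multiplying (14) by $\zeta D_iu$ gives an identity of Pucci–Serrin type (compare [SS]):

$$\int\zeta u_tD_iu=\int\big(L\,D_i\zeta-D_iu\,A_mDu\cdot D\zeta\big)+\frac\varepsilon2\int\zeta\big(D_{x_i}A_mDu\cdot Du+D_iV_m\,u^2\big).\tag{20}$$

The left side is $o(\varepsilon)$. So is the first integral on the right, because $|D\zeta|\le C\varepsilon$ and $u\to0$ in $H^1$ on the support of $D\zeta$. Since $D_{x_i}A_m=0$, we obtain $DV(\bar z)\int U^2=0$, a contradiction.

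STEP II. We may assume $d(K,\partial\Lambda)>2\kappa$. For small $\delta_0$, the point $\varepsilon b(u(0))$ lies in $\Lambda$ at distance more than $\kappa$ from $\partial\Lambda$.

Suppose that $\varepsilon b(u)\in\Lambda$ up to an integer time $j$, at which $u$ is centred. By Lemma 4.3, $u$ is loosely centred up to time $\min(j+1,t_1)$, and it is centred at time $j+1$ if $j+1\le t_1$. The Hölder estimate bounds the denominator of $b(u)$ from below, so $|\frac d{dt}b(u)|\le C\|u_t\|_2$. When $\varepsilon b(u)$ is within $\kappa$ of $\partial\Lambda$, (19) gives

$$\Big|\frac d{dt}\varepsilon b(u)\Big|\le\frac C\kappa\|u_t\|_2^2 .$$

By (16), the total distance travelled there is at most $2C\delta_0/\kappa$. If this is less than $\kappa$, the barycentre cannot reach $\partial\Lambda$. Induction on $j$ completes the proof. $\square$

## 5. Proof of the main result

Fix $\Lambda$ and $\delta_0$ as in Lemma 4.4, and let $0<\delta\le\delta_0$ be small. Put $\Lambda_-=\Lambda\cap\{\Sigma<c\}$ and $p_0=\frac{N-2}2c$.

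STEP I. *If $\varepsilon+1/m$ is small, some orbit with $d(z,K)\le\delta_0$ satisfies $|J(u(t))-c|\le\delta$ for all $t\ge0$.*

Let $\Lambda'\subset\Lambda$ be an open neighbourhood of $z_0$ in case (A), and of $K$ in case (B). By (9) we can take it so small that, for $z\in\Lambda'$, we have $d(z,K)\le\delta_0$ and

$$E_z(U_0)<c+\delta,\qquad I_z(U_0(\cdot/\lambda))<c\ \text{ for }\lambda=\tfrac12,2,\qquad2^{-N}P_z(U_0)<p_0<2^NP_z(U_0).$$

There is a compact pair $(Y,Y_0)$ in $\Lambda'$ such that $E_z(U_0)<c$ on $Y_0$ and the map $H_*(Y,Y_0)\to H_*(\Lambda,\Lambda_-)$ is nonzero. In case (A) take $(\{z_0\},\emptyset)$, noting that $\Lambda_-=\emptyset$. In case (B) use (7) and (11).

Let $(Q,Q_0)=(Y,Y_0)\times([\frac12,2],\{\frac12,2\})$. By (15) there is $\eta\in(0,\delta)$ such that, for small $\varepsilon+1/m$,

$$J(u_{z,\lambda})\le c+\delta\ \text{ on }Q,\qquad J(u_{z,\lambda})<c-\eta\ \text{ on }Q_0 .$$

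Define $\Psi(u)=(\varepsilon b(u),P(u))$ and $\mathcal Z=(\Lambda\setminus\Lambda_-)\times\{p_0\}$. We claim that, for small $\varepsilon+1/m$,

$$u\text{ loosely centred and }J(u)\le c-\eta\quad\Longrightarrow\quad\Psi(u)\notin\mathcal Z.\tag{21}$$

Let $u$ be loosely centred at $y$, with $\bar z=\varepsilon b(u)\in\Lambda$ and $P(u)=p_0$. Then $T(u)\le\frac N2c-\eta$. By Lemma 4.1 there is $r\in[R,\varepsilon^{-1/2}]$ with $e(r)-e(r+1)\le C\varepsilon^{1/2}$. Let $\tilde u$ be the inner part of $u$, cut off in this annulus. The integrand of $P$ is nonpositive outside $B_R(y)$, so

$$T_{\bar z}(\tilde u)\le\tfrac N2c-\eta+o(1),\qquad P_{\bar z}(\tilde u)\ge p_0-o(1).$$

By (8), $\Sigma(\bar z)<c$. This proves (21).

Suppose now that every orbit issuing from $Q$ enters $\{J<c-\eta\}$. Let $\tau(z,\lambda)$ be the infimum of the times at which it is there. Before that time $J>c-\eta$, since otherwise the orbit would be stationary by (16) and uniqueness. Hence $\tau$ is continuous, and it vanishes on $Q_0$.

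Follow each orbit for a fraction $\sigma\in[0,1]$ of the time $\tau$ and apply $\Psi$. By Lemma 4.4 and (21), this is a homotopy of maps

$$(Q,Q_0)\to(\Lambda\times\mathbb R,\ (\Lambda\times\mathbb R)\setminus\mathcal Z)=(\Lambda,\Lambda_-)\times(\mathbb R,\mathbb R\setminus\{p_0\}).$$

For $\sigma=1$ the image misses $\mathcal Z$, so the induced map in homology is zero. For $\sigma=0$ the map is, by (15), linearly homotopic to $(z,\lambda)\mapsto(z,\lambda^Np_0)$. This is nonzero in homology by the Künneth formula. So some orbit keeps its energy in $[c-\eta,c+\delta]$ forever.

STEP II. *Removal of the smoothing.* Fix a small $\varepsilon$. For each large $m$, take the orbit of Step I at a time when $\|u_t\|_2\le1/m$. Such a time exists by (16). These functions are loosely centred, locally equicontinuous in $\Omega/\varepsilon$, and satisfy Lemma 4.1.

The test function used in Lemma 4.2 shows that a subsequence converges, locally uniformly and in $H^1_{\rm loc}(\Omega/\varepsilon)$, to a solution $v\in H_0^1(\Omega/\varepsilon)$ of $\mathcal Ev=0$ with $m=\infty$. It is loosely centred at a point $y$ with $d(\varepsilon y,\Lambda)\le\varepsilon R$. It satisfies (17) with $h=0$. Strong convergence on $B_{\varepsilon^{-1/2}}(y)$ and (17) give

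$$|J(v)-c|\le\delta+Ce^{-\beta/\sqrt\varepsilon}.$$

Both $\Lambda$ and $\delta$ can be taken arbitrarily small. A diagonal choice gives, for all small $\varepsilon$, solutions $v_\varepsilon$ loosely centred at points $y_\varepsilon$, with $J(v_\varepsilon)\to c$ and $d(\varepsilon y_\varepsilon,K)\to0$.

STEP III. *Conclusion.* Let $\mathcal A(x)=A(\varepsilon x,v_\varepsilon(x))$, extended by $\mathrm{Id}$ outside $\Omega/\varepsilon$. Test the equation with $v_\varepsilon\zeta$, where $0\le\zeta\in C_c^\infty(\mathbb R^N\setminus\overline B_R(y_\varepsilon))$. By (12),

$$\int\mathcal AD(v_\varepsilon^2)\cdot D\zeta\le0 .$$

The local bound for subsolutions and (17) yield

$$v_\varepsilon(x)\le Ce^{-\beta|x-y_\varepsilon|}.\tag{22}$$

The subsolution $v_\varepsilon^2$ also tends to zero at each boundary point (Proposition 8.1).

For large $k$, the function $w=1-e^{-kv_\varepsilon}$ satisfies $-\operatorname{div}(\mathcal ADw)+Cw\ge0$ locally in $\Omega/\varepsilon$. So $v_\varepsilon>0$ by the strong maximum principle.

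By Lemma 4.2 and (22), subsequences of $v_\varepsilon(y_\varepsilon+\cdot)$ converge, uniformly and in $H^1$, to ground states at points of $K$. In particular $v_\varepsilon\le M-1$ for small $\varepsilon$, so the modification of $f$ has no effect. The maximum of $v_\varepsilon$ is attained in $B_R(y_\varepsilon)$. Hence $u_\varepsilon=v_\varepsilon(\cdot/\varepsilon)$ satisfies (a), (b) and (c), and (d) follows from Lemma 4.1. $\square$

## 6. Two counterexamples

*Proof of Theorem 1.2 (i).* Take $0\le f_0\in C_c^\infty(0,1)$ with $\int f_0>1$, and $0\le\psi\in C_c^\infty(2,3)$ with $\psi\ne0$. For $\lambda\ge0$, let $\Sigma_\lambda$ be the ground energy of $-\Delta U+U=(f_0+\lambda\psi)(U)$. By the maximum principle, a ground state is either *low*, with $\max U<1$, or *high*, with $\max U>2$.

Step III of Proposition 2.2 applies with $\lambda$ in place of $z$. So $\Sigma_\lambda$ is continuous. By (8) it is nonincreasing and tends to zero. Let $\lambda^*$ be the largest $\lambda$ with $\Sigma_\lambda=\Sigma_0$. At $\lambda^*$ there are low ground states, namely those of $\lambda=0$. There are also high ones, obtained as limits when $\lambda\downarrow\lambda^*$.

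Put $f=f_0+\lambda^*\psi$. Let $q=1-k\chi$, where $0\le\chi\in C_c^\infty(1,2)$ and $\chi\ne0$. Then $\int q(U)|DU|^2$ is positive for low ground states. By compactness, it is negative for all high ones if $k$ is large. On $\Omega=B_{1/2}$ set

$$A(x,s)=e^{x_1q(s)}\mathrm{Id},\qquad V(x)=1-|x|^2 .$$

Fix one ground state of each type. For small $x\ne0$, one of them has $T_x\le T_0$, and both have $P_x>P_0$. Thus $\Sigma(x)<\Sigma(0)$.

If a family satisfied (a) and (b), then (20) with $u_t=0$ and $i=1$ would give $\int q(U)|DU|^2=0$ for some ground state. This is impossible. $\square$

For (ii) we first study a model in the unit ball $B$. It consists of three stacked functionals of Alt–Caffarelli type [AC], each acting essentially along one direction. The top layer selects a thin needle. The needle forces a fin on the bottom layer. The fin lets the middle layer rise in a region away from the needle.

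We need De Giorgi's lemma for quasi-minima [GG], with control of the constant.

**Lemma 6.1.** *Let $0\le w\in H^1(\mathbb R^N)$ and $Q\ge1$. Suppose that*

$$\int_{\{v<w\}}|Dw|^2\le Q\int_{\{v<w\}}(|Dv|^2+1)\quad\text{whenever }v\in H^1,\ 0\le v\le w.\tag{23}$$

*For $r,\sigma\in(0,1)$ there is $c_1(N,r,\sigma)>0$ such that, if $k\ge0$ and $\int_{B_r(x)}((w-k)^+)^2\le c_1Q^{-3N}$, then $w\le k+\sigma$ on $B_{r/2}(x)$.*

*Proof.* Let $\Phi(s)=\int_{B_s}|D(w-k)^+|^2$. Take $v=w-\zeta(w-k)^+$, with $\zeta$ a cut-off between $B_s$ and $B_t$. Filling the hole gives

$$\Phi(s)\le\frac{2Q}{2Q+1}\Phi(t)+C\mathcal R,\qquad\mathcal R=\frac1{(t-s)^2}\int_{B_t}((w-k)^+)^2+|B_t\cap\{w>k\}|.$$

Iterating over radii with gaps $(t-s)/((i+1)(i+2))$ yields $\Phi(s)\le CQ^5\mathcal R$. Let $Y_j$ be the integral of $((w-k-\sigma+2^{-j}\sigma)^+)^2$ over the ball of radius $(1+2^{-j})r/2$. By the Sobolev inequality, $Y_{j+1}\le C^{j+1}Q^5Y_j^{1+2/N}$. Under the stated smallness, $Y_j\to0$. $\square$

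**The geometry.** Write $x=(x',x_N)$ and $x'=(x_1,x'')$. Consider the unit vectors

$$a_1=e_N,\qquad a_2=\tfrac1{11}(6e_1+6e_2+7e_N),\qquad a_3=\tfrac1{\sqrt{10}}(3e_1-e_N).$$

For a small fixed $\rho>0$ put

$$\mathcal N=\{d(x,\mathbb Ra_3)\le\rho\},\qquad Z=\overline B\cap\big(\{|x'|\le\tfrac35\}\cup\{|x''|\le\rho\}\big).$$

Let $\mathcal O$ be the open tube formed by the lines

$$\gamma_y(t)=\tfrac35e_1+\tfrac7{20}e_N+y+11t\,a_2,\qquad y_2=0,\quad|y'|<\rho,\quad|y_N|<\tfrac12 .$$

If $y'=0$ and $|y_N|\le\frac12$, the line $\gamma_y$ crosses $\{x_2=0\}$ at $x_1=\frac35$ and $x_N\ge-\frac3{20}>-\frac15$. So it misses $\mathbb Ra_3$. Hence $d(\mathcal O,\mathcal N)>0$ for small $\rho$.

For every line of $\overline{\mathcal O}$, the closed set $\{t:\gamma_y(t)\in Z\}$ lies in $[-\frac1{10},\frac\rho6]$. For a line of $\partial\mathcal O$ it is a proper subset. Indeed, it omits $t=-\frac1{10}$ if $y'\ne0$ or $y_N=-\frac12$, and it omits $t=0$ if $y'=0$ and $y_N=\frac12$. By upper semicontinuity and compactness there are

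$$\lambda_2<L_2<11\big(\tfrac1{10}+\tfrac\rho6\big),\qquad0<3r_0<d(\mathcal O,\mathcal N),$$

with the following property.

**(G)** Every line parallel to $a_2$ within $3r_0$ of $\partial\mathcal O$ meets the $r_0$-neighbourhood of $Z$ in a set of length at most $\lambda_2$.

Put $L_1=\frac85$ and $L_3=2\sqrt{1-\rho^2}$. A chord of $B$ parallel to $a_1$ is longer than $L_1$ exactly when $|x'|<\frac35$. A chord parallel to $a_3$ is longer than $L_3$ exactly when it lies in the interior of $\mathcal N$.

**The model.** For $0\le w\in H_0^1(B)$ define the layers

$$w_1=\min(w,1),\qquad w_2=\min((w-1)^+,1),\qquad w_3=(w-2)^+.$$

For a new small parameter $\delta>0$ set

$$\mathcal F_j(v)=\int\big(|D_{a_j}v|^2+\delta^2|Dv|^2\big)-\frac{16}{L_j^2}|\{v\ge1\}|,$$

$$\mathcal F(w)=\delta^2\mathcal F_1(w_1)+\delta^{5/2}\mathcal F_2(w_2)+\mathcal F_3(w_3).$$

Minimizers exist by the direct method. They satisfy $w\le3$, $\mathcal F(w)\le0$, and (23) with $Q=C\delta^{-9/2}$.

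**Proposition 6.2.** *For small $\delta$, every minimizer $w$ of $\mathcal F$ satisfies $w\le\frac54$ within distance $r_0/4$ of $\partial\mathcal O$. The set $\{w>\frac74\}$ has positive measure both inside and outside $\mathcal O$.*

*Proof.* Let $v\in H^1(\mathbb R)$ with $0\le v\le1$ and $|\{v>0\}|\le\lambda$. If $v$ reaches $1$, then $\int v'^2\ge4/|\{0<v<1\}|$. It follows that in all cases

$$16|\{v=1\}|\le\lambda^2\int v'^2,\qquad\text{and also}\quad\int v^2\le\lambda^2\int v'^2.\tag{24}$$

If $v$ reaches $1$, then for every $L>0$

$$\int v'^2-\frac{16}{L^2}|\{v=1\}|\ge\frac{16}{L^2}(L-\lambda).\tag{25}$$

Equality holds for the trapezoid of height $1$, with base $\lambda\ge L/2$ and ramps of length $L/4$.

We call a quantity *negligible* if it is $O(\delta^n)$ for every $n$, uniformly over minimizers.

STEP I. Let $C_t$ be the cylinder of radius $t$ about a fixed line parallel to $a_j$. Suppose that $|\{w_j>0\}|\le\lambda<L_j$ on almost every parallel line in $C_{2r}$, with $r$ and $\lambda$ fixed. If $j<3$, suppose also that $w_3$ is negligible in $H^1(C_{3r})$. We claim that $(w-j+1)^+$ is negligible in $H^1(C_r)$.

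If $j<3$, first cut off $w_3$ so that it vanishes on $C_{2r}$. This changes $\mathcal F$ negligibly. Let

$$\Phi(t)=\int_{C_t}\big(|D_{a_j}w_j|^2+\delta^2|Dw_j|^2\big).$$

If $j=1$, add to $\Phi$ the corresponding integral for $w_2$, multiplied by $\delta^{1/2}$.

Let $d=\delta^{1/4}$ and $r\le t\le2r-d$. Replace $w_j$ by $\zeta w_j$, where $\zeta$ is constant along $a_j$, vanishes on $C_t$, equals $1$ outside $C_{t+d/2}$, and has $|D\zeta|\le C/d$. If $j=1$, also cut off $w_2$ in the same way between $C_{t+d/2}$ and $C_{t+d}$.

Divide $\mathcal F$ by the weight of layer $j$. By (24) and $\lambda<L_j$, the energy removed in $C_t$ is at least a fixed positive multiple of $\Phi(t)$, for small $\delta$. The energy added in the shell $C_{t+d}\setminus C_t$ is at most $C(\Phi(t+d)-\Phi(t))$. Here we use (24), the identity $\delta^{1/2}d^{-2}=1$, and the inequality $w_2^2\le\chi_{\{w_1=1\}}$. By minimality,

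$$\Phi(t)\le C\big(\Phi(t+d)-\Phi(t)\big)+\text{negligible}.$$

Since $\Phi(2r)\le C\delta^{-5/2}$, about $r/d$ iterations show that $\Phi(r)$ is negligible. The claim follows.

STEP II. We apply Step I three times.

With $j=3$, it shows that $w_3$ is negligible in $H^1$ on compact sets disjoint from $\mathcal N$.

Next, a vertical line through a point of $\overline B\setminus Z$ stays away from $\mathcal N\subset\{|x''|\le\rho\}$, and its chord is shorter than $L_1$. So $j=1$ shows that $w$ is negligible away from $Z$. By Lemma 6.1, $w\le\frac12$ outside the $r_0$-neighbourhood of $Z$.

By (G) we can now take $j=2$ about each line of $\partial\mathcal O$. Lemma 6.1, with $k=1$ and $\sigma=\frac14$, gives the asserted upper bound.

STEP III. We prepare the lower bounds. Since $\mathcal F(w\wedge v)+\mathcal F(w\vee v)=\mathcal F(w)+\mathcal F(v)$, we have

$$\mathcal F(w\wedge v)\le\mathcal F(v)\quad\text{for every admissible }v.\tag{26}$$

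Let $\omega$ be a smooth bounded open set of lines parallel to $a_j$. On each line $y\in\omega$ choose an interval of length $\lambda(y)>L_j/2$, with endpoints Lipschitz in $y$ uniformly in $\delta$. Let $v_j$ be the extremal trapezoid of (25) on that interval, multiplied by $\min(1,d(y,\partial\omega)/\delta)$, and zero on all other lines.

The lines on which this factor is less than $1$ have measure $O(\delta)$, and $\delta^2\int|Dv_j|^2=O(\delta)$. Therefore (25) gives

$$\mathcal F_j(w_j\wedge v_j)-\mathcal F_j(v_j)\ge\frac{16}{L_j^2}\int_\omega n_j(y)\,dy-C\delta.\tag{27}$$

Here $n_j(y)$ is the length of $\{w_j=0<v_j\}$ on the line $y$ if $w_j\wedge v_j$ reaches $1$ there. Otherwise $n_j(y)=\lambda(y)-L_j$.

STEP IV. Fix $\rho'<\rho$. Build $v_3$ on the chords of $B_{1-\delta}$ within $\rho'$ of $\mathbb Ra_3$. For these chords $\lambda(y)-L_3$ is bounded below by a positive constant. Use (26) with

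$$v=2\min\big(1,(1-|x|)^+/\delta\big)+v_3 .$$

The two lower layers contribute at least $-C\delta$ to $\mathcal F(w\wedge v)-\mathcal F(v)$. So (27) gives $\int n_3=O(\delta)$, and hence

$$|\{w\le2\}\cap W|=O(\delta)\quad\text{for every compact }W\subset B\cap\operatorname{int}\mathcal N.\tag{28}$$

This proves the assertion outside $\mathcal O$.

STEP V. Choose a segment $\Gamma=\gamma_0([t_-,t_+])$ longer than $L_2$, with $-\frac1{10}<t_-<t_+<\frac\rho6$. Its projection on the variables $x'$ lies in the open set

$$\{|x'|<\tfrac35\}\cup\{|x''|<\rho,\ |x_1-\tfrac35|<\rho\}.$$

Let $\omega$ be a smooth neighbourhood of this projection, compactly contained in that set. Build $v_1$ on the vertical chords of $B$ over $\omega$. The flat part of each trapezoid contains $\{|x_N|\le\frac25-C\rho\}$, while $|x_N|\le\frac7{20}+C\rho$ on $\Gamma$. So $v_1=1$ on a fixed neighbourhood of $\Gamma$. Build $v_2$ on a thin cylinder about $\Gamma$, contained in this neighbourhood and in $\mathcal O$.

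We have $n_1\ge0$ where $|x'|<\frac35$. Every other line of $\omega$ contains a segment of fixed length about the height $-x_1/3=-\frac15+O(\rho)$. These segments lie in the flat part of the trapezoid and in a fixed compact subset of $B\cap\operatorname{int}\mathcal N$. By (28), $w_1\wedge v_1$ reaches $1$ on all these lines except a set of measure $O(\delta)$. Thus $\int n_1\ge-C\delta$.

Now (26) and (27), with $v=v_1+v_2$, give $\int n_2\le C\delta^{1/2}$. Since $|\Gamma|>L_2$, the function $w$ reaches $2$ on most lines of the cylinder. $\square$

*Proof of Theorem 1.2 (ii).* Fix $\delta$ as in Proposition 6.2 and write

$$\mathcal F(w)=\int\big(\mathsf M(w)Dw\cdot Dw-\mathsf H(w)\big).$$

Here $\mathsf M$ is a positive definite step function with jumps at $1,2$. The function $\mathsf H$ is a nondecreasing, right continuous step function with jumps at $1,2,3$.

STEP I. *The matrix.* Let $\tau>0$ be small. Choose a smooth $\mathsf M_\tau$ with the same ellipticity bounds as $\mathsf M$, equal to $\mathsf M$ outside the $\tau$-neighbourhood of $\{1,2\}$. Put $a=(N-2)^{-2}$. Choose a smooth positive definite $\tilde A$ with

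$$\tilde A=a\,\mathrm{Id}\ \text{ on }[0,1-\tau^2],\qquad\tilde A\le a\,\mathrm{Id}\ \text{ on }[0,1],\qquad\tilde A(1+s)=\tau\mathsf M_\tau(s)\ \text{ for }s\ge0 .$$

Note that $C_0:=a\operatorname{Cap}(B)=|B|/\theta$. Fix a compactly supported Lipschitz function $0\le\varphi\le1$, equal to $1$ on $B$, with $a\int|D\varphi|^2\le C_0+\tau^2$. Let $k\ge\tau^{-2}|\operatorname{supp}\varphi|$.

The function $G(s)=s^{p+1}/(p+1)-s^2/2$ is at least $-\frac12$. It is negative up to its positive zero and has positive derivative from there on. So there is a smooth diffeomorphism $\Theta$ of $[0,\infty)$ such that $\tilde G=G\circ\Theta/k$ satisfies

$$\tilde G(1-\tau^2)=0,\qquad\tilde G(1+s)=1+\tau\mathsf H_\tau(s)\ \text{ for }s\ge0,\qquad\mathsf H_\tau(0)=0,$$

$$\mathsf H(s)\le\mathsf H_\tau(s)\le\mathsf H(s+\tau)+\tau\ \text{ for }s\le3,\qquad0<\mathsf H_\tau'(s)\le\tau^{2^*}s^{2^*-1}\ \text{ for }s\ge3 .$$

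The last condition is met by taking $\Theta$ affine on $[4,\infty)$, with a small slope. Define

$$A(\Theta(t))=2\tilde A(t)/\Theta'(t)^2 .$$

This matrix is smooth, positive definite and eventually constant.

If $U$ is a ground state, then by Proposition 2.2 the function $u=\Theta^{-1}(U)$ minimizes $\tilde T/\tilde P^\theta$ on $\{\tilde P>0\}$, where

$$\tilde T(u)=\int\tilde A(u)Du\cdot Du,\qquad\tilde P(u)=\int\tilde G(u).$$

Let $S$ be the minimum. Testing with $\varphi+w$, where $w$ minimizes $\mathcal F$, gives

$$S|B|^\theta\le C_0+\tau\min\mathcal F+o(\tau).\tag{29}$$

STEP II. *Convergence to the model.* Take any sequence $\tau\to0$ and any corresponding ground states. Dilate $u$ so that $W=\{u>1-\tau^2\}$ has measure $|B|$. Set

$$w_\tau=(u-1)^+,\qquad\mathsf d=\int\mathsf M_\tau(w_\tau)Dw_\tau\cdot Dw_\tau,\qquad\mathsf h=\int\mathsf H_\tau(w_\tau).$$

Then $\tilde P(u)\le|B|+\tau\mathsf h$. By concavity,

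$$a(1-\tau^2)^2\operatorname{Cap}(W)+\tau\mathsf d\le\tilde T(u)=S\tilde P(u)^\theta\le S|B|^\theta(1+\tau\mathsf h/C_0).\tag{30}$$

In particular $(\tau\mathsf d)^{1/\theta}\le C\tilde P(u)\le C(1+\tau\mathsf h)$. The Sobolev inequality gives $\mathsf h\le C+C\tau^{1/\theta}(\tau\mathsf d)^{1/\theta}$. Hence $\mathsf h\le C$. Now (29) and (30) yield

$$a(1-\tau^2)^2\big(\operatorname{Cap}(W)-\operatorname{Cap}(B)\big)+\tau(\mathsf d-\mathsf h)\le\tau\min\mathcal F+o(\tau).$$

By Proposition 8.4, $\mathsf d$ is bounded and, after translations, $|W\triangle B|\to0$. So a subsequence of $w_\tau$ converges, weakly in $H^1$ and strongly in $L^2(\mathbb R^N)$, to some $w\in H_0^1(B)$. The gradient term is lower semicontinuous on each layer, and $\mathsf H$ is upper semicontinuous. Therefore

$$\mathcal F(w)\le\liminf(\mathsf d-\mathsf h)\le\min\mathcal F,$$

and Proposition 6.2 applies to $w$.

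STEP III. *Pointwise separation.* For $0\le v\le w_\tau$, compare $u$ with $\min(u,1)+v$. By (30), $\tilde T(u)\ge C_0/2$, so $\tilde T(u)/\tilde P(u)$ is bounded. As in Step II of Proposition 2.2, we get

$$\mathsf d-\int\mathsf M_\tau(v)Dv\cdot Dv\le C\int\big(\mathsf H_\tau(w_\tau)-\mathsf H_\tau(v)\big).$$

Taking truncations of $w_\tau$ for $v$, Lemma 2.1 with $k_0=3$ gives $w_\tau\le6$. Then (23) holds with $Q$ independent of $\tau$.

By Lemma 6.1 and convergence in $L^2$, eventually $w_\tau\le\frac32$ on $\partial\mathcal O$. On the other hand, $w_\tau>\frac74$ somewhere inside $\mathcal O$ and somewhere outside. So $\{U>\Theta(\frac52)\}$ is disconnected. The sequence was arbitrary, so this holds for all ground states once $\tau$ is small.

The components of this set are bounded. A continuous function uniformly close to $U$ has a local maximum in each of two fixed components. This proves the last assertion. $\square$

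## 7. Some open problems

**Problem 7.1.** Can a ground state of (6) have several local maxima when (1) and (2) both hold?

**Problem 7.2.** The peaks in Theorem 1.2 (ii) need not have the same height. Can a ground state have two global maximum points?

## 8. Appendix: classical tools

**Proposition 8.1** ([LU, Chapter 4], [T], [GT, Chapter 8]). *Let $\mathcal A$ be bounded, measurable and uniformly elliptic.*

– *Bounded weak solutions of $\operatorname{div}(\mathcal ADu)=g$, with $|g|\le C(1+|Du|^2)$, satisfy interior Hölder estimates depending only on these bounds and on $\|u\|_\infty$. If $\mathcal A=A(u)$ with $A\in C^1$, they belong to $C^1\cap W^{2,2}_{\rm loc}$.*

– *Nonnegative subsolutions of $\operatorname{div}(\mathcal ADw)=0$ satisfy $\sup_{B_{1/2}}w\le C\int_{B_1}w$. They tend to zero on a smooth portion of the boundary where their trace vanishes.*

– *A nonnegative supersolution of $-\operatorname{div}(\mathcal ADw)+Cw=0$ in a domain is positive or identically zero.*

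**Proposition 8.2** ([LSU, Chapter V, Theorems 1.1 and 6.1]). *Consider (14) with smooth elliptic coefficients on a smooth bounded domain, with $V_m>0$, $f_m(0)=0$ and $f_m(M)\le0$. Every initial datum in $C_c^\infty$ with values in $[0,M]$ gives a unique global classical solution with values in $[0,M]$. At unit distance from the lateral boundary it satisfies a Hölder estimate for all $t\ge0$. This estimate depends only on $N$, $M$, $\nu$, local bounds for $A_m,D_sA_m,V_m,f_m$, and a Hölder norm of the datum.*

For a smooth family of data, the solution depends continuously on the parameters in $C^1$. This follows from the maximum principle for the difference of two solutions and the Schauder bounds on bounded time intervals.

**Proposition 8.3** ([L, Lemma I.1]). *Let $2<q<2^*$. If a bounded sequence in $H^1(\mathbb R^N)$ does not tend to zero in $L^q$, then suitable translates of a subsequence have a nonzero weak limit.*

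**Proposition 8.4** ([FMP]). *Let $\operatorname{Cap}(W)=\inf\{\int|Du|^2:u\in D^{1,2}(\mathbb R^N),\ u\ge1\text{ on }W\}$. If $W$ is open and $|W|=|B|$, then*

$$\operatorname{Cap}(W)-\operatorname{Cap}(B)\ge c(N)\inf_x|W\triangle(x+B)|^4,\qquad c(N)>0.$$

## References

[AC] H. W. Alt, L. A. Caffarelli, J. Reine Angew. Math. 325 (1981).

[BL] H. Berestycki, P.-L. Lions, Arch. Ration. Mech. Anal. 82 (1983), 313–345.

[BJ] J. Byeon, L. Jeanjean, *Standing waves for nonlinear Schrödinger equations with a general nonlinearity*, Arch. Ration. Mech. Anal. 185 (2007).

[BT] J. Byeon, K. Tanaka, *Semi-classical standing waves for nonlinear Schrödinger equations at structurally stable critical points of the potential*, J. Eur. Math. Soc. 15 (2013), 1859–1899.

[CWZ] D. Cassani, Y. Wang, J. Zhang, *A unified approach to singularly perturbed quasilinear Schrödinger equations*, Milan J. Math. 88 (2020).

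[C] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.

[CT] S. Cingolani, K. Tanaka, *Semi-classical analysis around local maxima and saddle points for degenerate nonlinear Choquard equations*, J. Geom. Anal. 33 (2023).

[DPR] P. d'Avenia, A. Pomponio, D. Ruiz, J. Funct. Anal. 262 (2012); arXiv:1107.5652.

[DF] M. del Pino, P. Felmer, Calc. Var. Partial Differential Equations 4 (1996).

[FW] A. Floer, A. Weinstein, J. Funct. Anal. 69 (1986).

[FMP] N. Fusco, F. Maggi, A. Pratelli, *Stability estimates for certain Faber–Krahn, isocapacitary and Cheeger inequalities*, Ann. Sc. Norm. Super. Pisa (5) 8 (2009).

[GS] A. Giacomini, M. Squassina, *Multi-peak solutions for a class of degenerate elliptic equations*, arXiv:math/0303004.

[GG] M. Giaquinta, E. Giusti, Acta Math. 148 (1982).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 1983.

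[G] E. Gloss, J. Math. Anal. Appl. 371 (2010).

[HNS] F. Hamel, N. Nadirashvili, Y. Sire, Amer. J. Math. 138 (2016).

[JS] L. Jeanjean, M. Squassina, *Existence and symmetry of least energy solutions for a class of quasi-linear elliptic equations*, arXiv:0806.0955.

[JT] L. Jeanjean, K. Tanaka, Proc. Amer. Math. Soc. 131 (2003).

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[L] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.

[LLW] X. Liu, J. Liu, Z.-Q. Wang, *Localized nodal solutions for quasilinear Schrödinger equations*, J. Differential Equations 267 (2019).

[SS] S. Secchi, M. Squassina, *On the location of concentration points for singularly perturbed elliptic equations*, arXiv:math/0306287.

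[S] M. Squassina, *Spike solutions for a class of singularly perturbed quasilinear elliptic equations*, arXiv:math/0303006.

[T] P. Tolksdorf, J. Differential Equations 51 (1984).

[WZ] X. Wang, B. Zeng, SIAM J. Math. Anal. 28 (1997).

[Z] Y. R.-Y. Zhang, *Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets*, arXiv:2607.06031.
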